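\documentclass[10pt,a4paper,parskip=half]{scrartcl}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage[margin=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newcommand*{\R}{\mathbb{R}}
\newcommand*{\E}{\mathbb{E}}
\newcommand*{\eps}{\varepsilon}
\renewcommand*{\phi}{\varphi}
\newcommand*{\pa}{\partial}
\newcommand*{\norm}[1]{\|#1\|}
\newcommand*{\skp}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\Vol}{Vol}
\DeclareMathOperator{\spn}{span}
\DeclareMathOperator{\id}{Id}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}

\begin{document}

\title{A Short Proof of the Sharp Stability Condition for Spherical Caps under the Volume-Preserving Mean Curvature Flow with Line Tension}
\author{Claude}
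\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We revisit the stability theorem of Abels, Garcke and M\"uller for spherical caps on a plane that move by volume-preserving mean curvature flow with line tension $b>0$. The theorem is false as stated. For a stationary cap of radius $R$ and contact angle $\alpha$ we prove that its conclusion holds if and only if $b<R\sin^3\alpha\,(2-\cos\alpha)$. The proof rests on three elementary one-dimensional inequalities and one application of the contraction principle.
\end{abstract}

{\small\textbf{Keywords:} spherical caps, line tension, mean curvature flow, stability threshold

\textbf{AMS subject classifications:} 53E10, 35B35, 35K55}

\section{Introduction}\label{sec:Intro}

The volume-preserving mean curvature flow is one of the simplest ways to let a surface lower its area while it encloses a fixed amount of material. Huisken \cite{Hui87} proved that it turns closed convex surfaces into spheres, and Escher and Simonett \cite{ES98} obtained the same for all surfaces near a sphere. If the surface $\Gamma$ bounds a small drop that wets a region $D$ of a plane, the area has to be replaced by the energy
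\[
 \mathcal F(\Gamma):=\mathcal H^2(\Gamma)-a\,\mathcal H^2(D)+b\,\mathcal H^1(\pa\Gamma),
\]
in which $a>-1$ measures the wettability and $b>0$ is the line tension.

Abels, Garcke and M\"uller \cite{AGM} studied a gradient flow of $\mathcal F$ with a freely moving contact line. Their main result, Theorem 5.14, concerns a stationary spherical cap whose radius $R^*$ and contact angle $\alpha^*$ (measured outside the drop) satisfy
\begin{equation}\label{eq:Old}
 b>-\tfrac13R^*\sin^2\alpha^*\cos\alpha^*.
\end{equation}
It asserts that the cap is stable and that all nearby solutions converge exponentially to stationary caps. The argument verifies the generalized principle of linearized stability of Pr\"uss, Simonett and Zacher \cite{PSZ09}. It computes the kernel of the linearization by separation of variables, classifies the nearby equilibria, and follows the eigenvalues along several deformations of the parameters. We know of no other proof.

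This assertion cannot be proved as it stands: the unit hemisphere with $a=b=3$ is a counterexample. We show that the conclusion, in the same function spaces, is true precisely when
\begin{equation}\label{eq:New}
 b<b^*:=R^*\sin^3\alpha^*\,(2-\cos\alpha^*).
\end{equation}
Thus we prove it for every cap for which it holds, including caps that violate \eqref{eq:Old}. None of the three steps just listed is needed. They are replaced by a direct proof that the second variation of $\mathcal F$ is positive up to translations.

For the static problem the threshold is known in physics. Widom \cite{Wid95} studied $\mathcal F$ among caps of fixed volume and found stable and unstable ones. For positive line tension Guzzardi, Rosso and Virga \cite{GRV06} confirmed his results in a larger class of perturbations. The number $b^*$ is the flat limit of formula (26) of Iwamatsu \cite{Iwa16}. Several of our tools are borrowed as well. Comparing the non-symmetric modes with a translation is customary in capillarity, see for instance Yang \cite{Yan26}. The fixed point argument is of Lyapunov--Perron type and gives a version of the principle in \cite{PSZ09}; exponential weights are used similarly by Meyer and Wilke \cite{MW}. Decoupling a dynamic boundary condition by harmonic extension is a device from semigroup theory, see Casarino, Engel, Nagel and Nickel \cite{CENN03}.

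Section \ref{sec:Caps} describes the flow and its linearization. Section \ref{sec:GPLS} reduces stability to two linear conditions, the first of which is checked in Section \ref{sec:MaxReg}. Section \ref{sec:Appl} checks the second, treats the case $b\ge b^*$, and arrives at the main result, Theorem \ref{thm:Main}. No result of \cite{AGM} is used.

\section{Spherical Caps}\label{sec:Caps}

Let $\Gamma\subseteq\{x_3\ge0\}$ be a surface which, together with $D\subseteq\{x_3=0\}$, bounds a drop. We write $n$ for its outer normal and $n_{\pa D}$ for the outer normal of $D$ in the plane, and define the contact angle by $\cos\alpha=-n\cdot e_3$. The mean curvature $H$ of $\Gamma$ and the curvature $\kappa$ of $\pa D$ are normalized to be $-2/R$ on a sphere of radius $R$ and $-1/r$ on a circle of radius $r$. A bar denotes the mean value over the surface. The flow of \cite{AGM} prescribes the normal velocities of $\Gamma$ and $\pa D$ as
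\begin{equation}\label{eq:Flow}
 V_\Gamma=H-\overline H,\qquad v_{\pa D}=a+b\kappa+\cos\alpha .
\end{equation}
For an arbitrary motion the first variation formulas for volume, area and length give
\begin{equation}\label{eq:Var}
 \frac{d}{dt}\Vol=\int_\Gamma V_\Gamma,\qquad
 \frac{d}{dt}\mathcal F=-\int_\Gamma HV_\Gamma-\int_{\pa\Gamma}(a+b\kappa+\cos\alpha)\,v_{\pa D}.
\end{equation}

A spherical cap of radius $R$ and contact angle $\alpha\in(0,\pi)$ has base radius $r=R\sin\alpha$. It is stationary if and only if
\begin{equation}\label{eq:Stat}
 \cos\alpha=\frac br-a .
\end{equation}
We fix a stationary cap $\Gamma^*$, mark its data with a star, and abbreviate
\[
 \Sigma:=\pa\Gamma^*,\qquad s:=\sin\alpha^*,\qquad c:=\cos\alpha^* .
\]
The operators $\nabla$ and $\Delta$ are those of $\Gamma^*$, $\nu$ is its outer conormal, and $\sigma$ is arc length on $\Sigma$. We introduce spherical coordinates by
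\[
 n^*=(n_1^*,n_2^*,n_3^*)=(\sin\theta\cos\phi,\ \sin\theta\sin\phi,\ \cos\theta),\qquad 0\le\theta\le\pi-\alpha^* .
\]
With $e_r:=(\cos\phi,\sin\phi,0)$ we have on $\Sigma$
\begin{equation}\label{eq:Frame}
 n^*=se_r-ce_3,\qquad \nu=-ce_r-se_3,\qquad \tfrac1se_r=n^*-\tfrac cs\nu .
\end{equation}

Nearby surfaces are written as $\Gamma_\rho:=\{\Psi(q,\rho(q))\mid q\in\Gamma^*\}$. Here $\Psi\colon\Gamma^*\times(-\eps_0,\eps_0)\to\R^3$ is any smooth map with
\[
 \Psi(q,0)=q,\qquad \pa_w\Psi(q,0)\cdot n^*(q)=1,\qquad \Psi(q,w)=q+\tfrac ws e_r\quad\text{for }q\in\Sigma .
\]
By \eqref{eq:Frame} this covers the coordinates of Vogel \cite{Vog00} used in \cite{AGM}. The flow becomes
\begin{equation}\label{eq:FlowRho}
 \pa_t\rho=G_1(\rho):=\frac{H-\overline H}{n\cdot\pa_w\Psi}\ \text{ in }\Gamma^*,\qquad
 \pa_t\rho=G_2(\rho):=\frac{a+b\kappa+\cos\alpha}{n_{\pa D}\cdot\pa_w\Psi}\ \text{ on }\Sigma,
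\end{equation}
where the geometric quantities are those of $\Gamma_\rho$. We put $G:=(G_1,G_2)$.

A cap whose center $m$ and radius $R$ are close to those of $\Gamma^*$ is of the form $\Gamma_\rho$, with $\rho$ smooth in $(q,m,R)$. This follows from the implicit function theorem, since the left-hand side of $|\Psi(q,w)-m|^2=R^2$ has $w$-derivative $2R^*$ at $\Gamma^*$. For small $\xi\in\R^3$ let $\psi(\xi)$ describe the cap whose base is shifted by $(\xi_1,\xi_2)$ and has radius $r^*+\xi_3$, and whose angle is given by \eqref{eq:Stat}. The contact line of $\Gamma_\rho$ is the polar graph of $r^*+\rho/s$. Therefore
\begin{equation}\label{eq:Family}
 \psi(0)=0,\qquad G(\psi(\xi))=0,\qquad \psi'(0)\xi\big|_\Sigma=s(\xi_1\cos\phi+\xi_2\sin\phi+\xi_3).
\end{equation}
In particular $N:=\psi'(0)\R^3$ has dimension three, and $A:=-G'(0)$ vanishes on $N$.

\begin{lemma}\label{lem:Lin}
We have $Au=(L_1u-\overline{L_1u},\,L_2u)$, where
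\[
 L_1u:=-\Delta u-\frac{2u}{R^{*2}},\qquad
 L_2u:=s^2\pa_\nu u+\frac{sc}{R^*}u-b\Bigl(u_{\sigma\sigma}+\frac{u}{r^{*2}}\Bigr).
\]
\end{lemma}
\begin{proof}
At $\rho=0$ the numerators in \eqref{eq:FlowRho} vanish and the denominators are $1$ and $1/s$, so only the numerators have to be differentiated. Split the variation field as $u\,\pa_w\Psi=un^*+\zeta$ with $\zeta$ tangential. On a sphere the usual variation formulas read
\[
 \dot H=\Delta u+\frac{2u}{R^{*2}},\qquad \dot n=-\nabla u+\frac{\zeta}{R^*}.
\]
As $H^*$ is constant, the variation of $\overline H$ is the mean of $\dot H$. On $\Sigma$ we have $\zeta=-\frac csu\nu$ by \eqref{eq:Frame}, so the variation of $\cos\alpha$ is $-\dot n\cdot e_3=-s\,\pa_\nu u-cu/R^*$. The contact circle moves with normal speed $u/s$, whence $\dot\kappa=(u_{\sigma\sigma}+u/r^{*2})/s$.
\end{proof}

\section{The Generalized Principle of Linearized Stability}\label{sec:GPLS}

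Let $4<p<\infty$ and
\begin{align*}
 X_0&:=L_p(\Gamma^*)\times W^{1-1/p}_p(\Sigma),\\
 X_\gamma&:=\{u\in W^{2-2/p}_p(\Gamma^*)\mid u|_\Sigma\in W^{3-3/p}_p(\Sigma)\},\\
 X_1&:=\{u\in W^2_p(\Gamma^*)\mid u|_\Sigma\in W^{3-1/p}_p(\Sigma)\},
\end{align*}
with the natural norms $\norm\cdot_0$, $\norm\cdot_\gamma$, $\norm\cdot_1$. The space $X_\gamma$ is the phase space $\widetilde X$ of \cite[Theorem 5.14]{AGM}. Identifying $u$ with $(u,u|_\Sigma)$ gives compact embeddings $X_1\hookrightarrow X_\gamma\hookrightarrow X_0$. Since $p>4$, the norm $\norm u_\gamma$ controls $u$ in $C^1(\Gamma^*)$ and $u|_\Sigma$ in $C^2(\Sigma)$. For an interval $J$ we set
\[
 \E_0(J):=L_p(J;X_0),\qquad \E_1(J):=W^1_p(J;X_0)\cap L_p(J;X_1).
\]
As in \cite{PSZ09}, solutions of $\pa_t\rho=G(\rho)$ are understood to lie in $\E_1(J)$ for compact time intervals $J$.

\begin{lemma}\label{lem:Tame}
For small $\eps_1>0$ the map $G$ is smooth from $U:=\{u\in X_1\mid\norm u_\gamma<\eps_1\}$ to $X_0$. For $u,\tilde u\in U$ with $\norm{\tilde u}_1\le1$ and $v\in X_1$,
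\begin{equation}\label{eq:Tame}
 \norm{(G'(u)-G'(\tilde u))v}_0\le C\bigl(\norm{u-\tilde u}_\gamma\norm v_1+\norm{u-\tilde u}_1\norm v_\gamma\bigr).
\end{equation}
\end{lemma}
\begin{proof}
We show that on $U$
\begin{equation}\label{eq:Second}
 \norm{G''(u)[v,w]}_0\le C\bigl(\norm v_1\norm w_\gamma+\norm v_\gamma\norm w_1+\norm u_1\norm v_\gamma\norm w_\gamma\bigr).
\end{equation}
Then \eqref{eq:Tame} follows by integration along the segment from $\tilde u$ to $u$, on which the $X_1$-norm is at most $1+\norm{u-\tilde u}_1$.

The mean curvature is affine in $\nabla^2u$. Its coefficients, the area element and $n\cdot\pa_w\Psi$ are smooth functions of $(q,u,\nabla u)$. Hence $G_1(u)=B(u)u+F(u)$, where $B$ and $F$ map a neighborhood of $0$ in $C^1(\Gamma^*)$ smoothly into $\mathcal L(W^2_p,L_p)$ and $L_p$. The product rule gives \eqref{eq:Second} for $G_1$.

Next, $G_2(u)=g(\cdot,ju)$ with a smooth function $g$ and $ju:=(u,\nabla u,u_{\sigma\sigma})|_\Sigma$. With $W:=W^{1-1/p}_p(\Sigma)\hookrightarrow C(\Sigma)$ we have $\norm{ju}_\infty\le C\norm u_\gamma$ and $\norm{ju}_W\le C\norm u_1$. The double integral that defines the norm of $W$ shows
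\[
 \norm{yz}_W\le C(\norm y_\infty\norm z_W+\norm y_W\norm z_\infty),\qquad \norm{h(\cdot,z)}_W\le C_h(1+\norm z_W),
\]
the latter for smooth $h$ and $z$ with values in a fixed small ball. By these bounds and Taylor's formula $G_2$ is smooth, with $G_2''(u)[v,w]=\pa_z^2g(\cdot,ju)[jv,jw]$. The same bounds now give \eqref{eq:Second}.
\end{proof}

Let $Z_1\hookrightarrow Z_0$ be densely embedded Banach spaces and $Z_\gamma:=(Z_0,Z_1)_{1-1/p,p}$. An operator $B\in\mathcal L(Z_1,Z_0)$ has \emph{maximal regularity} if for all $T<\infty$ the map
\begin{equation}\label{eq:MR}
 W^1_p(0,T;Z_0)\cap L_p(0,T;Z_1)\to L_p(0,T;Z_0)\times Z_\gamma,\qquad w\mapsto(\pa_tw+Bw,w(0)),
\end{equation}
is an isomorphism. We use the following textbook facts, see \cite{Ama95,Dor00,PS16}.
\begin{itemize}
\item[(M1)] For $T\le\infty$ the space on the left of \eqref{eq:MR} embeds into $BUC([0,T);Z_\gamma)$.
\item[(M2)] If $B$ has maximal regularity, then $-B$ generates an analytic semigroup. If in addition the spectrum of $B$ lies in $\{\re\lambda>0\}$, then \eqref{eq:MR} is an isomorphism for $T=\infty$.
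\item[(M3)] Maximal regularity passes from $B$ to $B+K$ if for each $\eps>0$ there is $C_\eps$ with $\norm{Kz}_{Z_0}\le\eps\norm z_{Z_1}+C_\eps\norm z_{Z_0}$.
\item[(M4)] The Dirichlet Laplacian $-\Delta$ in $L_p(\Gamma^*)$ and $-\pa_\sigma^2$ in $W^{1-1/p}_p(\Sigma)$ have maximal regularity. The corresponding spaces $Z_\gamma$ are $\{v\in W^{2-2/p}_p(\Gamma^*)\mid v|_\Sigma=0\}$ and $W^{3-3/p}_p(\Sigma)$.
\end{itemize}

The term $\cos\alpha$ in $G_2$ is nonlinear in $\nabla u|_\Sigma$ and does not map $X_\gamma$ into $W^{1-1/p}_p(\Sigma)$. So it is not evident that $G$ is quasilinear in the sense of \cite[Theorem 2.1]{PSZ09}, and we prove the version of that theorem which we need.

\begin{thm}\label{thm:GPLS}
Assume that
\begin{itemize}
\item[(a)] $A$ has maximal regularity and $(X_0,X_1)_{1-1/p,p}=X_\gamma$;
\item[(b)] $X_0=N\oplus Y$ for a closed subspace $Y\supseteq AX_1$, and the spectrum of the part $A_Y$ of $A$ in $Y$ lies in $\{\re\lambda>\omega\}$ for some $\omega>0$.
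\end{itemize}
Then there are $\delta,C>0$ such that for $\norm{\rho_0}_\gamma<\delta$ the flow \eqref{eq:FlowRho} has a unique solution with $\rho(0)=\rho_0$. It exists on $\R_+$, and for some $\xi\in\R^3$
\begin{equation}\label{eq:Decay}
 \norm{\psi(\xi)}_\gamma+\sup_{t\ge0}e^{\omega t}\norm{\rho(t)-\psi(\xi)}_\gamma\le C\norm{\rho_0}_\gamma .
\end{equation}
\end{thm}
\begin{proof}
We treat the limit as an unknown. Let $\E_j^\omega$ be the space of all $w$ with $e^{\omega t}w\in\E_j(\R_+)$, and look for $\rho=\psi(\xi)+w$ with $(\xi,w)\in\R^3\times\E_1^\omega$. The initial value problem becomes
\begin{equation}\label{eq:Fix}
 \Lambda(\xi,w)=\bigl(\mathcal N(\xi,w),\ \rho_0+\psi'(0)\xi-\psi(\xi)\bigr),
\end{equation}
where $\Lambda(\xi,w):=(\pa_tw+Aw,\ w(0)+\psi'(0)\xi)$ and $\mathcal N(\xi,w):=G(\psi(\xi)+w)+Aw$.

\emph{Step 1: $\Lambda\colon\R^3\times\E_1^\omega\to\E_0^\omega\times X_\gamma$ is an isomorphism.}
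The projection $P$ onto $N$ along $Y$ is bounded from $X_0$ to $X_1$ and satisfies $PA=AP=0$. So the equation $\Lambda(\xi,w)=(f,u_0)$ splits. Its $Y$-component is uniquely solvable by (a) and by (M2) applied to $A_Y-\omega$. Its $N$-component has the unique solution
\[
 Pw(t)=-\int_t^\infty Pf(\tau)\,d\tau,\qquad \psi'(0)\xi=Pu_0-Pw(0),
\]
and $Pw\in\E_1^\omega$ by Young's convolution inequality.

\emph{Step 2: Existence.}
By \eqref{eq:Family} we have $G'(\psi(\xi))\psi'(\xi)=0$. At a fixed time this yields
\[
 \mathcal N'(\xi,w)(\eta,v)=\bigl(G'(\psi(\xi)+w)-G'(0)\bigr)v+\bigl(G'(\psi(\xi)+w)-G'(\psi(\xi))\bigr)\psi'(\xi)\eta .
\]
For small $|\xi|+\norm w_\gamma$ the estimate \eqref{eq:Tame} gives
\[
 \norm{\mathcal N'(\xi,w)(\eta,v)}_0\le C\bigl(|\xi|+\norm w_\gamma\bigr)\norm v_1+C\norm w_1\bigl(|\eta|+\norm v_\gamma\bigr).
\]
Integrate along a segment, multiply by $e^{\omega t}$ and take the $L_p$-norm in time, bounding the $X_\gamma$-norms by (M1). Since $\mathcal N(0,0)=0$, we find that $\mathcal N$ maps the closed $\eps$-ball of $\R^3\times\E_1^\omega$ into $\E_0^\omega$ with Lipschitz constant $O(\eps)$. The Lipschitz constant of $\psi'(0)\xi-\psi(\xi)$ on this ball is also $O(\eps)$. Fix $\eps$ so that $\Lambda^{-1}$, applied to the right-hand side of \eqref{eq:Fix}, has Lipschitz constant at most $\frac12$. For small $\delta$ this map preserves the ball. Its fixed point has norm at most $2\norm{\Lambda^{-1}}\,\norm{\rho_0}_\gamma$, and (M1) gives \eqref{eq:Decay}.

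\emph{Step 3: Uniqueness.}
Let a second solution $\tilde\rho$ agree with $\rho$ on $[0,t_0]$ and exist beyond $t_0$. On a short interval $J=[t_0,t_0+\tau]$ both have $X_\gamma$-norm at most $C\delta$, by continuity. The difference $z:=\rho-\tilde\rho$ solves
\[
 \pa_tz+Az=\int_0^1\bigl(G'(\tilde\rho+\lambda z)-G'(0)\bigr)z\,d\lambda,\qquad z(t_0)=0 .
\]
For $M:=\norm z_{L_p(J;X_1)}+\sup_J\norm z_\gamma$ we obtain from (a), (M1) and \eqref{eq:Tame}
\[
 M\le C\bigl(\delta+\norm\rho_{L_p(J;X_1)}+\norm{\tilde\rho}_{L_p(J;X_1)}\bigr)M .
\]
Here $C$ does not depend on $\tau\le1$, because the forcing term can be extended by zero to $[t_0,t_0+1]$. For small $\delta$ and $\tau$ we get $M=0$, so the two solutions never separate.
\end{proof}

\section{Maximal regularity}\label{sec:MaxReg}

After a change of variables $A$ is triangular up to a compact operator. The non-local term is part of the compact remainder and needs no separate treatment. For general dynamic boundary conditions see Denk, Pr\"uss and Zacher \cite{DPZ08}.

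\begin{thm}\label{thm:MaxReg}
Assumption (a) holds for every stationary cap.
\end{thm}
\begin{proof}
Let $E$ be the harmonic extension from $\Sigma$ to $\Gamma^*$. It is bounded from $W^{k-1/p}_p(\Sigma)$ to $W^k_p(\Gamma^*)$ for $k=1,2,3$. Hence $S(f,g):=(f-Eg,g)$ is an automorphism of $X_0$, and $S-\id$ is compact. Moreover $S$ maps $X_1$ onto the dense subspace
\[
 Z_1:=\{v\in W^2_p(\Gamma^*)\mid v|_\Sigma=0\}\times W^{3-1/p}_p(\Sigma).
\]
It maps $X_\gamma$ onto the product of the two spaces $Z_\gamma$ in (M4), which proves the claim about interpolation.

The operator
\[
 B\colon Z_1\to X_0,\qquad B(v,g):=(-\Delta v,\ s^2\pa_\nu v-bg_{\sigma\sigma}),
\]
has maximal regularity by (M4). Indeed, one first solves for $v$, and then for $g$ with the known term $\pa_\nu v\in L_p(0,T;W^{1-1/p}_p(\Sigma))$.

By Lemma \ref{lem:Lin} and $\Delta Eg=0$, the difference $A(v+Eg)-B(v,g)$ consists of terms of order zero, a term of rank one, and $(0,s^2\pa_\nu Eg)$. The last of these is bounded in $W^{2-1/p}_p(\Sigma)$, so all of them are compact from $Z_1$ to $X_0$. As $S-\id$ is compact, so is $K:=SAS^{-1}-B$.

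It follows that $K$ satisfies the condition in (M3). Otherwise there are $\eps>0$ and unit vectors $z_k\in Z_1$ with $\norm{Kz_k}_0>\eps+k\norm{z_k}_0$. Then $z_k\to0$ in $X_0$, hence weakly in the reflexive space $Z_1$, and so $Kz_k\to0$, a contradiction. Thus $SAS^{-1}$, and with it $A$, has maximal regularity.
\end{proof}

\section{Application}\label{sec:Appl}

On $X_0$ we use the inner product $\skp fg:=\int_{\Gamma^*}f_1g_1+s^{-2}\int_\Sigma f_2g_2$, as in \cite{AGM}. With $L:=(L_1,L_2)$, Green's formula gives for $u,v\in X_1$
\[
 \skp{Lu}v=Q(u,v):=\int_{\Gamma^*}\Bigl(\nabla u\cdot\nabla v-\frac{2uv}{R^{*2}}\Bigr)
 +\int_\Sigma\Bigl(\frac c{r^*}uv+\frac b{s^2}\Bigl(u_\sigma v_\sigma-\frac{uv}{r^{*2}}\Bigr)\Bigr).
\]
Put $\beta:=b/(R^*s^3)$, so that \eqref{eq:New} means $\beta<2-c$. In spherical coordinates $Q(u):=Q(u,u)$ is
\[
 Q(u)=\int_0^{2\pi}\!\!\int_0^{\pi-\alpha^*}\!\Bigl(u_\theta^2+\frac{u_\phi^2}{\sin^2\theta}-2u^2\Bigr)\sin\theta\,d\theta\,d\phi
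 +\int_0^{2\pi}\bigl(cu^2+\beta(u_\phi^2-u^2)\bigr)\Big|_\Sigma\,d\phi .
\]
The next lemma is all the spectral information we need.

\begin{lemma}\label{lem:Q}
Let $b<b^*$ and $u\in C^1(\Gamma^*)$ with $\int_{\Gamma^*}u=0$. Then $Q(u)\ge0$, with equality only if $u\in\spn\{n_1^*,n_2^*\}$.
\end{lemma}
\begin{proof}
Write $u=g+v$, where $g$ is the average of $u$ over $\phi$. The coefficients of $Q$ do not depend on $\phi$, so $Q(u)=Q(g)+Q(v)$.

\emph{The non-symmetric part.} We have $v=O(\theta)$ at the pole, and
\[
 (v_\theta^2-2v^2)\sin\theta=(v_\theta-v\cot\theta)^2\sin\theta-\frac{v^2}{\sin\theta}+(v^2\cos\theta)_\theta .
\]
The last term integrates to $-cv^2|_\Sigma$. Therefore
\[
 Q(v)=\int_0^{2\pi}\!\!\int_0^{\pi-\alpha^*}\!\Bigl((v_\theta-v\cot\theta)^2\sin\theta+\frac{v_\phi^2-v^2}{\sin\theta}\Bigr)d\theta\,d\phi
 +\beta\int_0^{2\pi}(v_\phi^2-v^2)\Big|_\Sigma\,d\phi .
\]
On each circle of latitude $v$ has mean zero, so $\int_0^{2\pi}(v_\phi^2-v^2)\,d\phi\ge0$ by Wirtinger's inequality. Hence $Q(v)\ge0$. Equality forces $v=h(\phi)\sin\theta$ with $h\in\spn\{\cos\phi,\sin\phi\}$.

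\emph{The symmetric part.} We regard $g$ as a function of $z=\cos\theta\in[-c,1]$, and integrals without limits extend over this interval. Then $\int g\,dz=0$ and
\[
 \frac{Q(g)}{2\pi}=\int\bigl((1-z^2)g'^2-2g^2\bigr)dz+(c-\beta)g(-c)^2 .
\]
We split the weight as
\[
 1-z^2=(1-z)(z+c)+(1-c)(1-z).
\]
The first piece is the weight in the classical Poincar\'e inequality for Legendre's operator on $[-c,1]$. Indeed, the Cauchy--Schwarz inequality and Fubini's theorem give
\begin{align*}
 (1+c)\int g^2\,dz&=\iint_{x<y}(g(y)-g(x))^2\,dx\,dy\le\iint_{x<y}(y-x)\int_x^yg'^2\,dz\,dx\,dy\\
 &=\frac{1+c}2\int(1-z)(z+c)g'^2\,dz .
\end{align*}
The second piece controls the boundary value. From $(1+c)g(-c)=-\int(1-z)g'\,dz$ and the Cauchy--Schwarz inequality we get
\[
 2g(-c)^2\le I:=\int(1-z)g'^2\,dz .
\]
Consequently
\[
 \frac{Q(g)}{2\pi}\ge(1-c)\bigl(I-2g(-c)^2\bigr)+(2-c-\beta)\,g(-c)^2\ge0 .
\]
If $Q(g)=0$, then $g(-c)=0$ and $I=0$, so $g=0$.
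\end{proof}

\begin{lemma}\label{lem:Split}
If $b<b^*$, then assumption (b) holds with
\[
 Y:=\Bigl\{f\in X_0\Bigm|\int_{\Gamma^*}f_1=0,\ \skp f{n_1^*}=\skp f{n_2^*}=0\Bigr\}.
\]
\end{lemma}
\begin{proof}
For $i=1,2$ the function $n_i^*$ has mean zero and satisfies $L_1n_i^*=0$. On $\Sigma$ we have $s\,\pa_\nu n_i^*=-cn_i^*/R^*$ and $(n_i^*)_{\sigma\sigma}=-n_i^*/r^{*2}$, so $L_2n_i^*=0$ as well. Since $\skp{Au}v=Q(u,v)$ whenever $v$ has mean zero, we get $\skp{Au}{n_i^*}=\skp u{Ln_i^*}=0$. The first component of $Au$ has mean zero, and so $AX_1\subseteq Y$.

Lemma \ref{lem:Q} shows that
\[
 \skp{Au}u=Q(u)>0\qquad\text{for }0\ne u\in Y\cap X_1 .
\]
As $A$ vanishes on $N$, this gives $N\cap Y=\{0\}$. Now $\dim N=3$ and $Y$ has codimension at most three, so $X_0=N\oplus Y$.

By Theorem \ref{thm:MaxReg} and (M2), $A_Y$ has compact resolvent, so its spectrum consists of eigenvalues without finite accumulation point. If $A_Yu=\lambda u$ with a complex $u\neq0$, then
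\[
 \lambda\bigl(\skp{\re u}{\re u}+\skp{\im u}{\im u}\bigr)=Q(\re u)+Q(\im u)>0 .
\]
Hence all eigenvalues are positive, and any $\omega>0$ below the smallest one will do.
\end{proof}

To see that \eqref{eq:New} is necessary we follow Widom \cite{Wid95} and compare caps of equal volume.

\begin{lemma}\label{lem:Energy}
Let $\mathcal E(r)$ be the energy $\mathcal F$ of the cap with base radius $r$ and the volume of $\Gamma^*$. This cap is stationary if and only if $\mathcal E'(r)=0$, and the critical point $r^*$ is isolated. If $b\ge b^*$, then $r^*$ is not a local minimum of $\mathcal E$.
\end{lemma}
\begin{proof}
The cap has height $h=r\cot(\alpha/2)$, volume $\frac\pi6h(3r^2+h^2)$ and area $\pi(r^2+h^2)$. Differentiating first the volume and then the formula for $h$, we find
\[
 h'=-\frac{2rh}{r^2+h^2}=-\sin\alpha,\qquad r\alpha'=\sin\alpha\,(2-\cos\alpha)>0 .
\]
From $\mathcal E=\pi(r^2+h^2)-\pi ar^2+2\pi br$ we obtain
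\[
 \mathcal E'=2\pi\bigl(b-r(a+\cos\alpha)\bigr),\qquad
 \mathcal E''=2\pi\bigl(\Pi(\cos\alpha)-a\bigr),\qquad \Pi(x):=(1-x^2)(2-x)-x .
\]
Thus $\mathcal E'=0$ is \eqref{eq:Stat}. The function $\mathcal E''$ has at most three zeros, so $\mathcal E'$ has at most four.

By \eqref{eq:Stat} we have $\mathcal E''(r^*)=2\pi(b^*-b)/r^*$, which settles the case $b>b^*$. If $b=b^*$, then $\Pi(c)=a$. The only local minimum of the cubic $\Pi$ is at $(2+\sqrt{10})/3>1$. Hence $\mathcal E''<0$ on an open interval with endpoint $r^*$, and there $\mathcal E<\mathcal E(r^*)$.
\end{proof}

We can now decide the question for every stationary cap.

\begin{thm}[Sharp stability condition]\label{thm:Main}
Let $a>-1$, $b>0$ and $4<p<\infty$. Let $\Gamma^*$ be a stationary spherical cap with radius $R^*$ and contact angle $\alpha^*\in(0,\pi)$, and put $b^*=R^*\sin^3\alpha^*\,(2-\cos\alpha^*)$.
\begin{itemize}
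\item[(i)] If $b<b^*$, then $\rho\equiv0$ is stable in $X_\gamma$. More precisely, there are $\delta,\omega,C>0$ such that for every $\rho_0\in X_\gamma$ with
\[
 \norm{\rho_0}_\gamma=\norm{\rho_0}_{W^{2-2/p}_p(\Gamma^*)}+\norm{\rho_0|_\Sigma}_{W^{3-3/p}_p(\Sigma)}<\delta
\]
the flow \eqref{eq:FlowRho} has a unique solution with initial value $\rho_0$. It exists on $\R_+$, and there is a stationary spherical cap $\Gamma_{\rho_\infty}$ with
\[
 \norm{\rho(t)}_\gamma\le C\norm{\rho_0}_\gamma,\qquad
 \norm{\rho(t)-\rho_\infty}_\gamma\le Ce^{-\omega t}\norm{\rho_0}_\gamma\qquad\text{for all }t\ge0 .
\]
\item[(ii)] If $b\ge b^*$, this conclusion fails. There are $\eps>0$ and smooth initial values of arbitrarily small norm for which no global solution both stays in the $\eps$-ball of $X_\gamma$ and converges in $X_\gamma$ to a stationary spherical cap.
\end{itemize}
\end{thm}
\begin{proof}
(i) Apply Theorem \ref{thm:GPLS}, using Theorem \ref{thm:MaxReg} and Lemma \ref{lem:Split}.

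(ii) By Lemma \ref{lem:Energy} we can choose $\eps<\eps_1$ such that each stationary cap in the closed $\eps$-ball with the volume of $\Gamma^*$ has base radius $r^*$, and hence energy $\mathcal F(\Gamma^*)$. The lemma also provides coaxial caps $\Gamma_{\rho_0}$ of this volume, with $\norm{\rho_0}_\gamma$ arbitrarily small and $\mathcal F(\Gamma_{\rho_0})<\mathcal F(\Gamma^*)$.

The time-integrated identities \eqref{eq:Var} extend by approximation to paths $\rho\in\E_1(0,T)$ in this ball, because both sides are continuous in the norm of $\E_1(0,T)$. Inserting \eqref{eq:Flow}, we see that a solution keeps its volume and satisfies
\begin{equation}\label{eq:Diss}
 \frac d{dt}\mathcal F=-\int_\Gamma(H-\overline H)^2-\int_{\pa\Gamma}(a+b\kappa+\cos\alpha)^2\le0 .
\end{equation}
A limit cap would therefore have the volume of $\Gamma^*$ and energy below $\mathcal F(\Gamma^*)$. This contradicts the choice of $\eps$.
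\end{proof}

\begin{rem}
(i) A stationary hemisphere has $b=aR^*$ and $b^*=2R^*$. It always satisfies \eqref{eq:Old}, but it satisfies \eqref{eq:New} only for $a<2$. In fact there are counterexamples for every pair $(a,b)$: as $\alpha^*\to0$ we have $r^*\to b/(a+1)$ and so $b^*\to0$, while \eqref{eq:Old} holds for all acute angles. Conversely, if $\alpha^*$ is obtuse and $b/R^*$ is small, then \eqref{eq:New} holds although \eqref{eq:Old} does not.

(ii) The hemisphere also shows where the argument of \cite{AGM} breaks down. The rotationally symmetric element of the kernel found there is $v_0=1-(b/R^*)\cos\theta$. The projection used to prove that the eigenvalue $0$ is semi-simple divides by $\int_{\Gamma^*}v_0$, and this integral vanishes for $b=2R^*$. At that value $v_0\in Y$. An eigenvalue of $A_Y$ thus reaches zero without enlarging the kernel of $A$, which the continuation argument overlooks.

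(iii) Formula (2.15) of \cite{AGM} has the coefficient $b\sin\alpha^*$ where Lemma \ref{lem:Lin} has $b$. The two agree for hemispheres, and Theorem \ref{thm:Main}(ii) does not depend on the linearization.
\end{rem}

\end{document}
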